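\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmunnumbered}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand\M{\mathbb{M}}
\renewcommand\L{\mathcal{L}}
\newcommand\B{\mathcal{B}}
\DeclareMathOperator\acl{acl}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\RM{RM}
\DeclareMathOperator\dist{dist}

\title{Distal expansions of Hrushovski constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hrushovski's ab initio strongly minimal sets have distal expansions, answering a question of Chernikov and Starchenko. Hence Zilber's trichotomy fails for strongly minimal reducts of distal structures. The expansion eliminates quantifiers down to one linear order together with unary functions and predicates. We also obtain distal expansions of Hrushovski's $\aleph_0$-categorical pseudoplane and of the Shelah--Spencer graphs.
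\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Relations definable in a structure that is distal in the sense of Simon~\cite{Simon} share much of the combinatorics of semialgebraic relations, such as the strong Erd\H{o}s--Hajnal property~\cite{CS18}. These properties pass to reducts, so one wants to know which NIP theories have a distal expansion. The standard obstruction is an interpretable infinite field of positive characteristic~\cite{CS18}. In the positive direction, Gehret and Nell~\cite{GN} found a distal expansion of the ordered group of reals with a dense Hamel basis. Distal expansions are now also known for dense pairs of o-minimal fields~\cite{FK}, vector spaces over $\mathbb{F}_p$~\cite{ACGZ}, and all ordered abelian groups~\cite{Okura}. Each of these constructions is guided by an underlying group or field.

\medskip\noindent
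The natural test case beyond algebra is given by Hrushovski's strongly minimal sets~\cite{Hr}, which are not locally modular and interpret no infinite group. Chernikov and Starchenko~\cite{CS26} proved that their definable relations have the strong Erd\H{o}s--Hajnal property and satisfy linear Zarankiewicz bounds. They asked whether these structures have a distal expansion~\cite[Problem 6.6]{CS26}. We show that they do. Here is an outline of the construction.

\medskip\noindent
The structure has one ternary relation $R$, and any $n$ points carry at most $n$ triples. By Hall's theorem each triple can be assigned to one of its entries, with no point used twice, and then $R$ can be recovered from unary functions. Evans~\cite{Evans} used such orientations to present the \emph{uncollapsed} structure as a reduct of a trivial stable one; see also~\cite{EHN}. Our difficulty lies in the collapse. It makes every minimal extension of predimension zero, which we call a \emph{block}, algebraic over its base. In an ordered expansion the points of a block become definable functions of the base, and none of these functions may produce the independence property. Algebraic closure can be a real obstacle here: Shelah and Simon~\cite{ShSi} gave a totally categorical theory with no NIP expansion by a linear order.

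\medskip\noindent
We give each point a \emph{word} whose letters are smaller points, and we order the points lexicographically by their words. As with the Hamel valuation of~\cite{GN}, the position of a point is thus read off from the points that generate it. For each kind of block we fix a \emph{template} that prescribes its orientation and its words in terms of its base. Blocks overlap, so we do not ask all of them to follow their templates. Instead we add unary functions, called \emph{pointers}, and allow a block to deviate only if it can be reached from its base by boundedly many pointers. The central point is that this bound depends only on the deviating block, and not on the size of a larger block that contains it. We achieve this by ranking the points of a block by a weighted count of walks. The outcome is:

\begin{thmunnumbered}[\ref{main} and \ref{trichotomy}]
For every collapsing function $\mu$, Hrushovski's strongly minimal theory $T_\mu$ has a distal expansion. More generally, so does every collapsed theory in the sense of Definition~\ref{collapsed}.
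\end{thmunnumbered}

\noindent
Zilber's trichotomy holds for strongly minimal structures interpretable in the complex field~\cite{Castle}, and Peterzil conjectured the same for those interpretable in o-minimal structures. The theorem shows that it does not extend to distal structures.

\medskip\noindent
In \S\ref{prelim} we give a criterion for distality and list what we use about $T_\mu$. In \S\ref{wordsection} we study word orders, and in \S\ref{templatesection} we build the templates. In \S\ref{decsection} we define the expansion and prove quantifier elimination, from which \S\ref{distalsection} deduces the main theorem. In \S\ref{freesection} a shorter argument handles constructions without collapse. We close in \S\ref{dpsection} with a remark on dp-rank and two questions.

\subsection*{Conventions}
A complete theory \textbf{has a distal expansion} if one of its models does. Subsets of a monster model $\M$ are small. An \textbf{increasing} map is strictly order-preserving. A \textbf{word} in a linearly ordered set is a finite sequence or a sequence of length $\omega$. Words are compared lexicographically, a proper initial segment being smaller. We write $u|\ell$ for the first $\ell$ letters of $u$, or for $u$ if it is shorter. Maps act on words letter by letter. A one-point digraph counts as strongly connected.

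\section{Preliminaries}\label{prelim}

\subsection*{Distality}
We use the definition in the form given in~\cite[\S2]{GN}.

\begin{definition}
A complete theory is \textbf{distal} if the following holds in its monster model. Whenever $(a_i)_{i\in I_1+(i_0)+I_2}$ is an indiscernible sequence of tuples, $I_1$ and $I_2$ are infinite, and $(a_i)_{i\in I_1+I_2}$ is indiscernible over a set $A$, the whole sequence is indiscernible over $A$.
\end{definition}

\begin{lemma}\label{criterion}
Suppose that in a complete theory every formula is equivalent to a quantifier-free formula built from constants, unary functions, unary predicates and a linear order. Then the theory is NIP and distal.
\end{lemma}
\begin{proof}
Atomic formulas in these symbols are NIP. Let $(a_i)$ and $A$ be as in the definition. An atomic formula involving both the sequence and a parameter from $A$ compares a term $t(a_i)$ with a fixed element. The sequence $(t(a_i))$ is monotone, and the comparison has the same outcome for all $i\in I_1+I_2$. So it has that outcome for $i_0$ too.
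\end{proof}

\subsection*{Collapsed theories}
\emph{Let $\L$ be a finite relational language and $T$ a complete $\L$-theory with infinite monster model $\M$. Fix an integer $p\geq1$ and integers $q_R\geq 0$ for $R\in\L$, with $q_R\geq1$ unless $R$ is unary.}

\medskip\noindent
An \textbf{edge} is a triple $(R,a,i)$ with $\M\models R(a)$ and $1\leq i\leq q_R$. Its \textbf{vertices} are the entries of $a$. For $X\subseteq\M$ and finite $Y\subseteq\M$ put
\[
\delta(Y/X) \ := \ p\,|Y\setminus X|-\#\{\text{edges lying in $X\cup Y$ but not in $X$}\},\qquad \delta(Y):=\delta(Y/\emptyset).
\]
Then $\delta(Y\cup Y'/X)=\delta(Y/X)+\delta(Y'/X\cup Y)$. Also $\delta(Y/X')\leq\delta(Y/X)$ if $X\subseteq X'$ and $Y\cap X'\subseteq X$. We call $X$ \textbf{strong in} $X'\supseteq X$ if $\delta(Y/X)\geq0$ for all finite $Y\subseteq X'$. This relation is transitive, and \textbf{strong} alone means strong in $\M$. For strong $X$, let $d(Y/X)$ be the minimum of $\delta(Y'/X)$ over finite $Y'\supseteq Y$. Thus $X\cup Y$ is strong iff $\delta(Y/X)=d(Y/X)$.

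\begin{definition}\label{collapsed}
We call $T$ \textbf{collapsed} if:
\begin{enumerate}[(C1)]
\item $\delta(Y)\geq0$ for every finite $Y\subseteq\M$;
\item every $\L$-isomorphism between strong sets is elementary;
\item $r:=\RM(x=x)$ is finite, Morley rank is definable, and $d(Y/X)=\frac pr\RM(Y/X)$ for all strong $X$ and finite $Y$;
\item every algebraically closed set containing an infinite independent set of generic points is an elementary substructure of $\M$.
\end{enumerate}
Here \textbf{generic} means of Morley rank $r$.
\end{definition}

\noindent
If $T$ is strongly minimal, then (C4) and the definability of Morley rank are automatic.

\medskip\noindent
A \textbf{block} is a pair $(A,B)$ of disjoint finite sets with the following properties: $B\neq\emptyset$; $\delta(B/A)=0$; $\delta(B'/A)>0$ whenever $\emptyset\neq B'\subsetneq B$; and each point of $A$ is a vertex of an edge in $A\cup B$ that meets $B$. We call $A$ the \textbf{base}. The \textbf{edges of the block} are the $p|B|$ edges in $A\cup B$ that meet $B$. A \textbf{copy} of $B$ over $A$ is a set $B'\subseteq\M\setminus A$ such that $A\cup B'\cong A\cup B$ by an isomorphism fixing $A$ pointwise. Blocks are the minimally simply algebraic extensions of~\cite{Hr}.

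\begin{fact}[{\cite{Hr}; see also \cite[\S10.4]{TZ}}]\label{hrushovski}
Let $\L$ consist of one ternary relation $R$, with $p=q_R=1$. Let $\mu$ assign an integer $\mu(A,B)\geq\delta(A)$ to each isomorphism type of block. Consider the finite structures in which $\delta$ is nonnegative on all subsets and each block $(A,B)$ has at most $\mu(A,B)$ pairwise disjoint copies over its base. Let $T_\mu$ be the theory of the generic structure of this class. Then $T_\mu$ is strongly minimal, is not locally modular, and interprets no infinite group. It satisfies (C1) and (C2), and its Morley rank is $d$. In particular $T_\mu$ is collapsed.
\end{fact}

\noindent
Conditions (C2) and (C3) are often stated only for finite strong sets. The general case follows because a strong set is a directed union of finite strong sets. The variant in which $R$ is a set of unordered triples is covered by taking $p=6$.

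\medskip\noindent
\emph{From now until the end of \S\ref{distalsection}, $T$ is collapsed. Algebraic closure and Morley rank always refer to $T$.} Every finite set lies in a least finite strong set, which is algebraic over it. Hence algebraically closed sets are strong. If $X$ is strong and $a$ is generic over $X$, then $d(a/X)=p$, so $X\cup\{a\}$ is strong and has the same edges as $X$.

\begin{lemma}\label{blocks}
Let $X$ be strong.
\begin{enumerate}
\item Let $(A,B)$ be a block with $A\subseteq X$ and $B\not\subseteq X$. Then $B\cap X=\emptyset$, the edges in $X\cup B$ meeting $B$ are those of the block, $X\cup B$ is strong, and $B\subseteq\acl(X)$.
\item If $X\neq\acl(X)$, then there is such a block.
\item The number of copies of a block over its base is bounded in terms of its isomorphism type.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $B_0:=B\cap X$. Then $0\leq\delta(B/X)\leq\delta(B/A\cup B_0)=-\delta(B_0/A)$. So $B_0=\emptyset$ and equality holds throughout; now use (C3). For (2), by (C3) there is a finite nonempty $B$ disjoint from $X$ with $\delta(B/X)=0$. Take $B$ minimal, and let $A$ consist of the vertices in $X$ of the edges in $X\cup B$ meeting $B$. By (1) all copies of a block lie in the algebraic closure of its base, so (3) follows by compactness.
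\end{proof}

\subsection*{Orientations}
Each point $x$ has $p$ \textbf{slots} $(x,1),\ldots,(x,p)$. An \textbf{orientation} of a set of edges is an injective map that puts each edge into a slot of one of its vertices, called its \textbf{owner}. We draw an \textbf{arrow} $x\to y$ if $y\neq x$ is a vertex of an edge owned by $x$. For a set $S$, let $\partial S$ be the set of points outside $S$ that receive an arrow from $S$. A block $(A,B)$ is \textbf{regular} for an orientation if all of its edges are owned by points of $B$.

\begin{lemma}\label{regular}
Every block $(A,B)$ has an orientation for which it is regular. If it is regular, then its edges fill all slots of $B$, the set $B$ is strongly connected, and $\partial B=A$. If it is oriented but not regular, then every point of $B$ is reached from $A$ along at most $|B|$ arrows.
\end{lemma}
\begin{proof}
If the vertices in $B$ of some set of edges of the block form the set $B'$, then there are at most $p|B'|$ of these edges. So Hall's theorem gives a regular orientation. Suppose the block is regular. Its $p|B|$ edges fill the slots of $B$, so $\partial B=A$. A nonempty $B'\subseteq B$ with $\partial B'\subseteq A$ has $\delta(B'/A)\leq0$, so $B'=B$. Thus $B$ is strongly connected.

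For any orientation, let $B_0$ be the set of points of $B$ reachable from $A$ using edges of the block. Those edges of the block that meet $B\setminus B_0$ are owned by points of $B\setminus B_0$. Hence $\delta(B/A\cup B_0)\geq0$, that is, $\delta(B_0/A)\leq0$. So either $B_0=B$, or $B_0=\emptyset$ and the block is regular.
\end{proof}

\section{Word orders}\label{wordsection}

\noindent
\emph{This section does not involve $T$.} The orders below resemble the path orderings of term rewriting.

\begin{definition}
A \textbf{word order} is a nonempty linearly ordered set $X$ together with a nonempty word $w(x)$ in $X$ for each $x\in X$, such that:
\begin{enumerate}[(W1)]
\item the first letter of $w(x)$ is its largest letter, and is smaller than $x$;
\item if $w(x)<w(y)$, then $x<y$;
\item no two points have the same finite word.
\end{enumerate}
\end{definition}

\noindent
Thus $X$ has no least element. If $x<y$, then $w(x)\leq w(y)$, strictly so if one of the two words is finite. The negative integers with $w(n)=(n-1,n-1,\ldots)$ form a word order.

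\begin{lemma}\label{insert}
Let $X$ be a word order and $u$ a nonempty word in $X$ whose first letter is its largest. If $u$ is finite, assume it is not the word of a point of $X$. Then we obtain a word order by inserting a new point with word $u$ at any cut lying above $\{x:w(x)<u\}$ and below $\{x:w(x)>u\}$. Such a cut exists.
\end{lemma}
\begin{proof}
The cut exists by (W2). If $a$ is the first letter of $u$, then $w(a)<u$ by (W1), so the new point lies above $a$.
\end{proof}

\noindent
Let $F$ be a finite nonempty linearly ordered set. A \textbf{stack} over $F$ is a finite set $B$ together with a linear order on $F\sqcup B$ that extends the order of $F$ and has $F<B$, and a finite nonempty word $w(b)$ in $F\cup B$ for each $b\in B$. We require (W1)--(W3) for the points of $B$, and that each $w(b)$ begins with a letter $\geq\max F$.

\begin{lemma}\label{stack}
Let $B$ be a stack over a subset $F$ of a word order $X$.
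\begin{enumerate}
\item Suppose no word $w(b)$ with all letters in $F$ is the word of a point of $X$. Then $X\sqcup B$, with the given words, is a word order for a suitable order extending those of $X$ and $F\cup B$.
\item If $g:F\cup B\to X$ is the identity on $F$ and $w(gb)=g(w(b))$ for all $b\in B$, then $g$ is increasing.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), insert the points of $B$ in increasing order, using Lemma~\ref{insert}. The word of the next point is not yet in use. That point lands above its first letter, hence above $F$, and it lands above the earlier points of $B$ by (W2). The same induction proves (2).
\end{proof}

\noindent
The next proposition says that copying a finite configuration requires only finitely much information about its parameters.

\begin{prop}\label{wordtransfer}
Let $N$ be a word order and let $C\subseteq N$ contain all letters of the words of its points. Let $D\subseteq C$ and $Y\subseteq N\setminus C$ be finite. For $y\in Y$ let $\pi(y)$ be a finite, possibly empty, initial segment of $w(y)$ with letters in $C\cup Y$. Call $y$ \textbf{exact} if $\pi(y)=w(y)$, and assume that in this case $\pi(y)$ has a letter in $Y$.

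Then there are $\ell$ and finite sets $D\subseteq D'\subseteq D''\subseteq C$, with $D''$ containing the letters of $w(z)|\ell$ for all $z\in D'$, such that the following holds. Let $M$ be a word order and $g:D''\to M$ an increasing map with $w(gz)|\ell=g(w(z)|\ell)$ for all $z\in D'$. Then $M$ can be extended to a word order by adding new points $gy$, for $y\in Y$, so that:
\begin{enumerate}
\item $g$ is increasing on $D\cup Y$;
\item $w(gy)=g(\pi(y))$ if $y$ is exact, and otherwise $w(gy)$ is infinite and begins with $g(\pi(y))$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $Y=\{y_1<\cdots<y_n\}$; we may assume $n\geq1$. Let $\infty$ be a formal letter above all others and fixed by $g$. Let $U$ consist of the words $\pi(y)$ and $\pi(y)\infty$ for $y\in Y$. Let $U_k$ consist of those words of $U$ in which none of $y_{k+1},\ldots,y_n$ occurs. By (W1), both $\pi(y_k)$ and $\pi(y_k)\infty$ lie in $U_{k-1}$. Take $\ell$ greater than the lengths of the words in $U$. Let $D_n$ be $D$ together with the letters in $C$ of these words. Obtain $D_{k-1}$ from $D_k$ by adding the letters of $w(z)|\ell$ for $z\in D_k$. Put $D':=D_1$ and $D'':=D_0$.

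Given $g$, we insert $gy_1,\ldots,gy_n$ in turn so that:
\begin{enumerate}
\item[(a$_k$)] $g$ is increasing on $D_k\cup\{y_1,\ldots,y_k\}$;
\item[(b$_k$)] if $i\leq k$, $u\in U_k$ and $w(y_i)<u$, then $w(gy_i)<g(u)$.
\end{enumerate}
Assume these for $k-1$, and put $y:=y_k$. By (a$_{k-1}$) and the assumption on $g$:
\begin{equation}\tag{$*$}
\text{for $z\in D_k$ and $u\in U_{k-1}$, the words $w(gz)$ and $g(u)$ compare as $w(z)$ and $u$ do.}
\end{equation}
A word in $U_k\setminus U_{k-1}$ begins with a letter $\geq y$, so for such a word (b$_k$) will follow from (a$_k$) and (W1). Hence (b$_k$) needs checking only for $i=k$ and $u\in U_{k-1}$.

\textbf{Case 1:} \emph{$y$ is exact.} The word $g(\pi(y))$ has a letter outside $M$, and it differs from the words of $gy_1,\ldots,gy_{k-1}$. Insert $gy$ with this word. It is correctly placed relative to $g(D_k)$ by $(*)$. For $i<k$ we have $w(y_i)<\pi(y)$, so $gy_i<gy$ by (b$_{k-1}$). This gives (a$_k$), and (b$_k$) is clear.

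\textbf{Case 2:} \emph{$y$ is not exact.} Split $D_k\cup\{y_1,\ldots,y_{k-1}\}$ into the part $F^-$ below $y$ and the part $F^+\subseteq D_k$ above $y$. Let $v$ be the largest among $g(\pi(y))$ and the words $w(gz)$ for $z\in F^-$. Suppose $u\in U_{k-1}$ and $w(y)<u$. Then $\pi(y)<u$, and $w(z)<u$ for all $z\in F^-$. So $v<g(u)$, by $(*)$ and (b$_{k-1}$).

If $v$ is infinite, it is the word of $g(\max F^-)$. Insert $gy$ immediately after that point, with word $v$. Then (a$_k$) and (b$_k$) hold.

If $v$ is finite, then $v<w(gz)$ for all $z\in F^+$. Indeed, if $v=g(\pi(y))$ this follows from $(*)$ and $\pi(y)<w(y)\leq w(z)$, and otherwise it follows from (W2) and (W3). Since there is no least point, we can choose $e$ below the letters of $v$, and so small that $veee\cdots$ is still smaller than the finitely many words $w(gz)$ and $g(u)$ just considered. Insert $gy$ with word $veee\cdots$. Again (a$_k$) and (b$_k$) hold.

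Finally, taking $u=\pi(y)\infty$ gives $g(\pi(y))\leq w(gy)<g(\pi(y))\infty$. So $w(gy)$ begins with $g(\pi(y))$.
\end{proof}

\section{Templates for blocks}\label{templatesection}

\subsection{Pointers and standard blocks}
Let $\rho$ be the largest arity in $\L$ and put $\Delta:=p\rho$. In any orientation, at most $\Delta$ arrows leave a point. We introduce unary function symbols, called \textbf{pointers}, with finitely many at each \textbf{level}:
\begin{itemize}
\item at level $0$, the symbols $f_{k,l}$ for $1\leq k\leq p$ and $1\leq l\leq\rho$;
\item at level $m\geq1$, the symbols $s_{m,i}$ for $1\leq i\leq(2\Delta)^m$.
\end{itemize}
A pointer is \textbf{trivial at} $x$ if it maps $x$ to itself. The pointers are \textbf{compatible} with an orientation if, whenever the slot $(x,k)$ holds an edge $(R,(a_1,\ldots,a_n),i)$, we have $f_{k,l}(x)=a_l$ for all $l\leq n$. In that case every arrow is given by a pointer of level $0$. No condition is imposed at empty slots. We write $\cl_k(A)$ for the set of points obtained from points of $A$ by at most $k$ applications of pointers of level at most $k$.

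\medskip\noindent
The \textbf{shape} of a block $(A,B)$ with linearly ordered base is the isomorphism type of the $\L$-structure $A\cup B$ with the points of $A$ named in increasing order. Fix a representative $(A_\tau,B_\tau)$ of each of the countably many shapes $\tau$ occurring in $\M$. Fix pairwise distinct integers $n(\tau,j,b)>|A_\tau|$, one for each $\tau$, $j\geq1$ and $b\in B_\tau$. To accommodate empty bases we use a constant $c$: put $\widehat A:=A$ if $A\neq\emptyset$, and $\widehat\emptyset:=\{c\}$.

\medskip\noindent
For each $\tau$ and $j\geq1$ we shall define a \textbf{template} $\mathfrak t(\tau,j)$. It consists of a regular orientation of $(A_\tau,B_\tau)$, compatible values in $A_\tau\cup B_\tau$ for the pointers at the points of $B_\tau$, the structure of a stack over $\widehat{A_\tau}$ on $B_\tau$, and a nonempty subset of $B_\tau$ whose elements are called \textbf{pivots}.

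\begin{definition}
Let $(A,B)$ be a block of shape $\tau$ in an ordered set equipped with an orientation, pointers and words. It is \textbf{$m$-standard with index $j$} if there is an $\L$-isomorphism $A_\tau\cup B_\tau\to A\cup B$ that maps $A_\tau$ increasingly onto $A$ and carries the slots, the words, and the pointers of level $\leq m$ of $\mathfrak t(\tau,j)$ to those at the points of $B$. (The letter $c$ is left fixed.) The images of the pivots are the \textbf{pivots} of the block. \textbf{Standard} means $0$-standard, and \textbf{fully standard} means $m$-standard for all $m$.
\end{definition}

\begin{prop}\label{templates}
The templates can be chosen so that the following hold in $\mathfrak t(\tau,j)$, where $(A,B)=(A_\tau,B_\tau)$.
\begin{enumerate}
\item All pointers of level $\geq|B|$ are trivial.
\item A pivot $b$ has the word $(\alpha,a_1,\ldots,a_k,\alpha,\ldots,\alpha)$ of length $n(\tau,j,b)$, where $A=\{a_1<\cdots<a_k\}$ and $\alpha=\max\widehat A$.
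\item Every other point of $B$ is a pivot of a standard block $(A',B')$ with $B'\subsetneq B$ and $A'\cap B\neq\emptyset$. If $j'$ is its index, then $B$ contains standard copies of $B'$ over $A'$ with each of the indices $1,\ldots,j'$.
\item For every regular block $(A',B')$ with $B'\subseteq B$ and every $m\geq0$, either $(A',B')$ is $m$-standard or $B'\subseteq\cl_{4^{|B'|+m}}(A')$.
\end{enumerate}
\end{prop}

\begin{remark}\label{unique}
By Lemma~\ref{stack}(2), statements (2) and (3) carry over to every standard block in a word order. The word of a pivot displays the shape, index and base of its block. By (3), the words of the other points display smaller shapes, so a standard block has only one index. By (W3) and induction along the stack, there is at most one standard block with a given base, shape and index, and the isomorphism witnessing that it is standard is unique.
\end{remark}

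\subsection{Construction of the templates}
We prove Proposition~\ref{templates} by induction on $|B|$. Fix $\tau$ and $j$. Choose a provisional regular orientation of $(A,B)$, and let $G$ be the resulting strongly connected digraph on $B$. For $a\in B$ put
\[
\sigma(a) \ := \ \sum_{n\geq0}(2\Delta)^{-n}\cdot\#\{\text{directed walks of length $n$ in $G$ ending at $a$}\}.
\]
This is essentially the Katz index~\cite{Katz} of $a$. There are at most $|B|\Delta^n$ walks of length $n$, so $1\leq\sigma(a)<\infty$. Enumerate $B=\{b_1,b_2,\ldots\}$ so that $\sigma(b_1)\geq\sigma(b_2)\geq\cdots$. The \textbf{first} point of a subset of $B$ refers to this enumeration.

Let $S(b_i)$ be the strongly connected component of $b_i$ in the digraph induced by $G$ on $\{b_i,b_{i+1},\ldots\}$. Then $S(b_1)=B$, and a strongly connected set with first point $b$ is contained in $S(b)$. It follows that any two of the sets $S(b)$ are nested or disjoint, and that $a\in S(b)$ implies $S(a)\subseteq S(b)$. For $a\in S(b)$, let $\dist(b,a)$ be the length of a shortest $G$-path from $b$ to $a$ inside $S(b)$.

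\begin{lemma}\label{weight}
For $a\in B$ and $m\geq1$, there are at most $(2\Delta)^m$ points $b$ with $a\in S(b)$ and $\dist(b,a)=m$.
\end{lemma}
\begin{proof}
For each such $b$ fix a path of length $m$ from $b$ to $a$, and append it to every walk ending at $b$. The resulting walks are all distinct. So the sum of $\sigma(b)$ over these $b$ is at most $(2\Delta)^m\sigma(a)$. Each term is at least $\sigma(a)$, since $a\in S(b)$.
\end{proof}

\noindent
Call a set $S=S(b')$ with $b'\neq b_1$ \textbf{remote} if $(\partial S,S)$ is a block and
\[
\dist(b,a) \ \geq \ |S|\qquad\text{whenever $a\in S$ and $S\subsetneq S(b)$.}
\]
Here $\partial S$ is computed in $A\cup B$. The maximal remote sets are the \textbf{children}. They are pairwise disjoint. The \textbf{pivots} are the points lying in no child. They form a set $P$ containing $b_1$. If $b\notin P$, then $S(b)$ lies in a child. If $b\in P$, then $S(b)$ is a union of pivots and children, and
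\begin{equation}\label{far}
|S| \ \leq \ \dist(b,a)\qquad\text{for every child $S\subseteq S(b)$ and every $a\in S$.}
\end{equation}

The arrows between different children form no cycle of children. Otherwise the union of the children on such a cycle would be strongly connected. It would then lie in $S(b)$, where $b$ is its first point, and hence in a single child. So we can list the children as $B_1,\ldots,B_t$ with
\[
A_i \ := \ \partial B_i \ \subseteq \ A\cup P\cup B_1\cup\cdots\cup B_{i-1}.
\]
Each $A_i$ meets $B$, because $G$ is strongly connected. The $p|B_i|$ edges owned by $B_i$ are exactly the edges of the block $(A_i,B_i)$.

\medskip\noindent
\emph{Slots and words.} Regard $\widehat A$ as an ordered subset of an auxiliary word order in which all words are infinite. Insert the pivots with the words prescribed in~\ref{templates}(2). They keep the contents of their slots and receive compatible pointers of level $0$.

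Now treat $B_1,\ldots,B_t$ in turn. When we reach $B_i$, the set $A_i$ is already ordered, so $(A_i,B_i)$ has a shape $\tau_i$. Let $j_i\geq 1$ be least such that $B_1\cup\cdots\cup B_{i-1}$ contains no standard copy of $B_i$ over $A_i$ with index $j_i$. Transport $\mathfrak t(\tau_i,j_i)$ to $(A_i,B_i)$, replacing the provisional orientation there. By induction, each point of an earlier child is a pivot of a standard block inside that child, and its word displays the shape, index and base of that block. The words on $P$ display $\tau$. So the words required for the pivots of $(A_i,B_i)$ are not yet in use, and Lemma~\ref{stack}(1) applies.

At the end $B$ is a stack over $\widehat A$, since each $A_i$ meets $B$. The new orientation is regular. Statement~\ref{templates}(3) follows from the choice of the $j_i$ and induction.

\medskip\noindent
\emph{Pointers of positive level.} Let $a\in B$ and $m\geq1$. If $a\in B_i$ and $m<|B_i|$, we keep the pointers of level $m$ at $a$ given by $\mathfrak t(\tau_i,j_i)$. In all other cases, the pointers of level $m$ at $a$ list the points $b\in P$ with $a\in S(b)$ and $\dist(b,a)=m$, and unused pointers are trivial. Lemma~\ref{weight} shows that there are enough pointers for this. Statement~\ref{templates}(1) holds, since all distances are less than $|B|$. By \ref{templates}(1) for the children, we have overwritten only trivial pointers. By \eqref{far}:
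\begin{equation}\label{back}
\text{if $b\in P$ and $a\in S(b)\setminus\{b\}$, then some pointer of level $\dist(b,a)$ maps $a$ to $b$.}
\end{equation}
This completes the definition of $\mathfrak t(\tau,j)$.

\subsection{Proof of Proposition~\ref{templates}(4)}
Let $G'$ be the digraph on $B$ given by the new orientation. The function $\dist$ still refers to $G$. Each child is strongly connected in both digraphs and owns the same edges in both. So a union of pivots and children has the same $\partial$ in both, and it is strongly connected in $G$ iff it is in $G'$.

\begin{lemma}\label{distances}
Let $b\in P$ and $\ell\geq1$.
\begin{enumerate}
\item If there is a $G'$-path of length $\leq\ell$ from $b$ to $a$ inside $S(b)$, then $\dist(b,a)<2^\ell$.
\item Let $S\subsetneq S(b)$ be a strongly connected union of pivots and children. If $|S|\leq\ell$ and $\dist(b,x)\leq\ell$ for some $x\in S$, then $S\subseteq\cl_{4^\ell}(\partial S)$.
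\end{enumerate}
\end{lemma}
\begin{proof}
An arrow leaving a pivot belongs to both digraphs. An arrow $x\to y$ of one digraph with $x\in B_i$ can be replaced by a path in the other, inside $B_i\cup\{y\}$ and of length at most $|B_i|$. So by \eqref{far}, a $G'$-arrow $x\to y$ in $S(b)$ satisfies $\dist(b,y)\leq2\dist(b,x)+1$. This gives (1).

For (2), the same replacement turns a shortest $G$-path from $b$ to $x$ in $S(b)$ into a $G'$-walk of length at most $\ell^2$. As $S(b)$ is strongly connected, there is $a\in\partial S\cap S(b)$, and $\dist(b,a)\leq\ell+|S|\leq2\ell$. By \eqref{back}, either $a=b$ or a pointer of level $\leq2\ell$ maps $a$ to $b$. From $b$ we reach every point of $S$ along at most $\ell^2+\ell-1$ arrows of $G'$. Finally, $2\ell\leq\ell^2+\ell\leq4^\ell$.
\end{proof}

\noindent
Let $(A',B')$ and $m$ be as in \ref{templates}(4), and put $n:=|B'|$. By Lemma~\ref{regular}, $B'$ is strongly connected in $G'$, and $A'=\partial B'$ in the new orientation. If $B'=B$, the block is fully standard. So assume $B'\neq B$.

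\textbf{Case 1:} \emph{$B'$ lies in a child $B_i$.} Apply the induction hypothesis in $\mathfrak t(\tau_i,j_i)$. The nontrivial pointers of that template have all been kept. So we are done, unless a pointer of level $\leq m$ at some $x\in B'$ was overwritten. In that event there is $b\in P$ with $x\in S(b)$ and $|B_i|\leq\dist(b,x)\leq m$. If $B'=B_i$, apply Lemma~\ref{distances}(2) with $\ell=m$. If $B'\neq B_i$, then $A'$ meets $B_i$, so all of $B_i$ is reached from $A'$ along at most $m$ arrows.

\medskip\noindent
Assume from now on that $B'$ lies in no child. The union of $B'$ with the children it meets is strongly connected in $G'$, hence in $G$. So it is contained in $S(b)$, where $b$ is its first point. Since $S(b)$ lies in no child, $b\in P$, and therefore $b\in B'$.

\textbf{Case 2:} \emph{$B'\neq S(b)$.} As $S(b)$ is strongly connected in $G'$, there is $a\in A'\cap S(b)$. There is a $G'$-path of length $\leq n$ from $b$ to $a$ inside $B'\cup\{a\}$. By Lemma~\ref{distances}(1) and \eqref{back}, a pointer of level $<2^n$ maps $a$ to $b$. From $b$ we reach all of $B'$ along fewer than $n$ arrows. Thus $B'\subseteq\cl_{4^n}(A')$.

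\textbf{Case 3:} \emph{$B'=S(b)$.} Here $b\neq b_1$ and $(\partial S(b),S(b))$ is a block, but $S(b)$ is not remote because $b\in P$. So there are $b^*$ and $x\in B'$ with $B'\subsetneq S(b^*)$ and $\dist(b^*,x)<n$. Since $S(b^*)$ contains a pivot, $b^*\in P$. Apply Lemma~\ref{distances}(2) to $b^*$ with $\ell=n$. \qed

\section{Decorated sets}\label{decsection}

\subsection{Definition and extensions}
\begin{definition}
A \textbf{decorated set} is a strong set $X\subseteq\M$ together with a point $c$, an orientation of the edges in $X$, compatible pointers $X\to X$, and the structure of a word order, such that:
\begin{enumerate}[(D1)]
\item for every block $(A,B)$ in $X$ and every $m\geq 0$, either $(A,B)$ is $m$-standard or $B\subseteq\cl_{4^{|B|+m}}(A)$;
\item every point with a finite word is a pivot of a standard block;
\item if $(A,B)$ is standard with index $j$, then $\M$ contains at least $j$ copies of $B$ over $A$ each of which is either standard in $X$ or not contained in $X$.
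\end{enumerate}
It is a \textbf{decorated model} if moreover $X\preccurlyeq\M$.
\end{definition}

\noindent
By Lemma~\ref{regular}, (D1) needs checking only for regular blocks. Standard blocks are regular.

\medskip\noindent
Let $\L^+$ consist of $\L$, the order, the constant $c$, the pointers, unary functions $\kappa_1,\kappa_2,\ldots$, and unary predicates $P_{k,R,i}$. Here $\kappa_i(x)$ is the $i$th letter of $w(x)$, or $x$ itself if there is no such letter. The predicate $P_{k,R,i}(x)$ says that the slot $(x,k)$ holds an edge of the form $(R,a,i)$. We view decorated sets as $\L^+$-structures.

Up to isomorphism, the decorated models are the models of a first-order theory $T^+$. Indeed, in a model (D3) asks for $j$ standard copies, which is one sentence for each shape and index. With Lemma~\ref{blocks}(3) it bounds the indices occurring for each shape, so each instance of (D1) is first-order. Condition (D2) is one sentence for each length of word, since the length determines the shape and index.

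No arrow leaves an $\L^+$-substructure $C$ of a decorated set $X$. So for finite $Y\subseteq X$, each edge in $C\cup Y$ but not in $C$ is owned by a point of $Y\setminus C$. Hence $C$ is strong. Also, by Lemma~\ref{regular}, if no arrow leaves a set $C$, then:
\begin{equation}\label{closed}
\text{every regular block $(A,B)$ with $B\cap C\neq\emptyset$ has $A\cup B\subseteq C$.}
\end{equation}

\begin{lemma}\label{extend}
Decorated sets exist, and each of them extends to a decorated model.
\end{lemma}
\begin{proof}
An infinite independent sequence of generic points is strong and has no edges. It becomes a decorated set with trivial pointers, any choice of $c$, and the word order of the negative integers. By Lemma~\ref{insert}, we can add to any decorated set a point generic over it, with word $(c,c,\ldots)$ and trivial pointers.

Suppose $X$ is decorated and $X'$ is an extension satisfying (D1). A block of $X'$ with base in $X$ is either contained in $X$ or standard. So (D3) remains true in $X'$ for the blocks of $X$. In particular, unions of chains of decorated sets are decorated. By (C4) and Lemma~\ref{blocks}, it remains to extend a decorated set $X$ to $X\cup B$, where $(A,B)$ is a block with $A\subseteq X$ and $B\cap X=\emptyset$.

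Let $\tau$ be its shape, and let $j\geq1$ be least such that $X$ contains no standard copy of $B$ over $A$ with index $j$. Transport $\mathfrak t(\tau,j)$ to $(A,B)$. By (D2) the words of the new pivots are not in use in $X$, so Lemma~\ref{stack}(1) gives a word order on $X\cup B$. By \eqref{closed}, a regular block $(A',B')$ of $X\cup B$ either lies in $X$ or has $B'\subseteq B$. So (D1) follows from~\ref{templates}(4), and (D2) follows from~\ref{templates}(3).

For (D3), let $(A',B')$ be standard with index $j'$ and $B'\subseteq B$. The word of one of its pivots shows that its base, shape and index are those of $(A,B)$ or those of a block as in~\ref{templates}(3). In either case there are standard copies with indices $1,\ldots,j'$.
\end{proof}

\begin{lemma}\label{algebraic}
Let $N,N'$ be decorated models and $\iota:C\to C'$ an isomorphism between $\L^+$-substructures. Then $\iota$ is $\L$-elementary, $\acl(C)$ is an $\L^+$-substructure of $N$, and $\iota$ extends to an $\L^+$-embedding $\acl(C)\to N'$.
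\end{lemma}
\begin{proof}
The sets $C$ and $C'$ are strong, so $\iota$ is $\L$-elementary by (C2). By Zorn's lemma and Lemma~\ref{blocks}, it suffices to treat $C\cup B$ for a block $(A,B)$ with $A\subseteq C$ and $B\cap C=\emptyset$. Let $\tau$ be its shape.

There are equally many blocks of shape $\tau$ over $A$ and over $\iota A$. Those inside $C$ correspond to those inside $C'$, and this preserves standardness and indices. All the others are fully standard by (D1). So the number $t$ of standard ones is the same on both sides. By Remark~\ref{unique} and (D3), their indices are exactly $1,\ldots,t$ on both sides.

Let $(\iota A,B')$ be the standard block of shape $\tau$ with the same index as $(A,B)$. It is not contained in $C'$, since otherwise its preimage would be $(A,B)$. Thus both blocks are fully standard, and $B'\cap C'=\emptyset$. In particular $C\cup B$ and $C'\cup B'$ are substructures. Identifying both blocks with their common template extends $\iota$ to a bijection $C\cup B\to C'\cup B'$ that preserves slots, pointers and words. It preserves the relations of $\L$ by Lemma~\ref{blocks}(1). To see that it is increasing, add the points of $B$ in increasing order. Each has a finite word whose letters have already been treated, and this word determines its position by (W2) and (W3).
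\end{proof}

\subsection{Quantifier elimination}
Call a formula \textbf{basic} if it is the conjunction of an $\L$-formula and a quantifier-free $\L^+$-formula.

\begin{prop}\label{transfer}
Let $N$ be a decorated model and $C=\acl(C)$ an $\L^+$-substructure. Suppose $N\models\exists x\,\varphi(x,a)$, where $\varphi$ is quantifier-free and $a$ is a tuple from $C$. Then there are a tuple $b$ from $C$ and a basic formula $\psi$ with $N\models\psi(a,b)$ such that the following holds. Whenever $M$ is a decorated model and $M\models\psi(a',b')$, some decorated model extending $M$ satisfies $\exists x\,\varphi(x,a')$.
\end{prop}
\begin{proof}
Fix a witness. Add variables for the values of all subterms, and count those values that lie in $C$ among the parameters. We may then assume that $\varphi$ is a conjunction of literals without function symbols and of equations $s(u)=v$, where $s$ is a function symbol and $u,v$ are variables. The witness now enumerates a finite set $Z\subseteq N\setminus C$. Let $\ell_0$ bound the indices of the $\kappa_i$ and the levels of the pointers occurring in $\varphi$.

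\medskip\noindent
\textbf{Step 1:} \emph{The points whose edges are kept.} Choose a finite $X$ with $Z\subseteq X\subseteq N\setminus C$ such that $C\cup X$ is strong and contains the following for each $z\in Z$:
\begin{itemize}
\item the vertices of the edges owned by $z$, and the letters of $w(z)|\ell_0$;
\item if $w(z)$ is finite, a standard block, including its base, of which $z$ is a pivot.
\end{itemize}
Let $\B$ be the set of regular blocks lying in $C\cup X$ but not in $C$. By \eqref{closed}, each $(A,B)\in\B$ has $B\subseteq X$, so $\B$ is finite. Moreover $A$ meets $X$, since $C$ is algebraically closed.

Let $X^+$ be the union of $X$ with all standard copies of $B$ over $A$ in $N$, for all $(A,B)\in\B$. By Lemma~\ref{blocks}, each such copy either belongs to $\B$ or is disjoint from $C\cup X$. By the same lemma, $X^+$ is finite and $C\cup X^+$ is strong.

\medskip\noindent
\textbf{Step 2:} \emph{The points whose pointers are kept.} For $(A,B)\in\B$ not fully standard, let $m_B$ be the least $m$ for which it is not $m$-standard. Choose $m_0$ greater than $\ell_0$, $|X|$ and all the numbers $4^{|B|+m_B}$. Put $Y:=\cl_{m_0}(X)\setminus C$, a finite set containing $X$.

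Let $Y_0\subseteq X$ be the union of the sets $B$ for standard $(A,B)\in\B$. For $y\in Y_0$ put $\pi(y):=w(y)$. By \ref{templates}(2),(3), this word has its letters in $C\cup X$, and at least one of them in $X$. For $y\in Z\setminus Y_0$ the word $w(y)$ is infinite, and we put $\pi(y):=w(y)|\ell_0$. For all other $y\in Y$ let $\pi(y)$ be empty. Thus $Y_0$ is the set of exact points.

Choose a finite $D\subseteq C$ containing $a$, the vertices in $C$ of all edges in $C\cup X^+$ that meet $X^+$, and the values in $C$ of all pointers of level $\leq m_0$ at points of $Y$. Take $\ell,D',D''$ from Proposition~\ref{wordtransfer}.

\medskip\noindent
\textbf{Step 3:} \emph{The formula.} Let $\theta$ be the formula over $D$ giving the complete quantifier-free $\L$-type of $X^+$ over $D$. By (C3),
\[
\RM(\theta) \ \geq \ \RM(X^+/C) \ = \ \tfrac rp\,\delta(X^+/C) \ = \ \tfrac rp\,\delta(X^+/D).
\]
Let $b$ enumerate $D''$. Let $\psi(a,b)$ record the order and the quantifier-free $\L$-type of $ab$, the words $w(z)|\ell$ for $z\in D'$, the conjuncts of $\varphi$ involving only parameters, and the above lower bound on $\RM(\theta)$. As Morley rank is definable, $\psi$ is basic. Suppose $M\models\psi(a',b')$, and let $g:D''\to M$ send $b$ to $b'$.

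\medskip\noindent
\textbf{Step 4:} \emph{The underlying set.} Choose $h:D\cup X^+\to\M$, equal to $g$ on $D$, such that $hX^+$ realizes $g(\theta)$ and $d(hX^+/M)\geq\delta(X^+/D)$. Let $V:=\{x\in X^+:hx\in M\}$. Then
\[
\delta(X^+/D) \ \leq \ d(hX^+/M) \ \leq \ \delta(hX^+/M) \ \leq \ \delta(X^+/D\cup V) \ = \ \delta(X^+/D)-\delta(V/D).
\]
So $\delta(V/C)=\delta(V/D)\leq0$. By (C3) we get $V\subseteq\acl(C)=C$, that is, $V=\emptyset$. Hence equality holds throughout. This means that $M\cup hX^+$ is strong and that its only edges not in $M$ are the images of the edges in $D\cup X^+$ meeting $X^+$. Since $C\cup X$ is strong in $C\cup X^+$, it follows that $M\cup hX$ is strong.

Extend $g$ by letting it agree with $h$ on $X$, and by mapping $Y\setminus X$ to independent generic points over $M\cup hX^+$. Then $M':=M\cup gY$ is strong and has the same edges as $M\cup gX$. It is disjoint from $h(X^+\setminus X)$.

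\medskip\noindent
\textbf{Step 5:} \emph{The decoration.} Give $M'$ the word order from Proposition~\ref{wordtransfer}. The edges in $D\cup X$ meeting $X$ are owned by points of $X$; put their images in the corresponding slots. For $y\in Y$ and a pointer $s$, set $s(gy):=g(s(y))$ if $s$ has level $\leq m_0$ and $s(y)\in C\cup Y$. Otherwise let $s$ be trivial at $gy$. All pointers of level $\leq m_0$ at points of $X$ are copied, so the pointers are compatible with the orientation. By the choice of $X$ and $\pi$, the tuple $gZ$ satisfies $\varphi(x,a')$ in $M'$. By Lemma~\ref{extend}, it remains to show that $M'$ is decorated.

The conditions hold for points and blocks in $M$. By \eqref{closed} and Step 4, the other regular blocks of $M'$ are exactly the images $(gA,gB)$ of the blocks $(A,B)\in\B$. If either $(A,B)$ or its image is standard, then $B\subseteq Y_0$, so the words on $B$ are copied. The map $g$ is an increasing $\L$-isomorphism on $D\cup X$. Hence for $m\leq m_0$, the block $(A,B)$ is $m$-standard with index $j$ iff its image is.

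\emph{Condition (D1).} If $(A,B)\in\B$ is fully standard, then so is its image, because pointers of level $>m_0$ are trivial both on $gB$ and in the template. Otherwise the image is $m$-standard for $m<m_B$. Put $k:=4^{|B|+m_B}<m_0$. In $N$ we have $B\subseteq\cl_k(A)$. A sequence of pointers witnessing this never passes through $C$, since it ends outside $C$. So it starts in $X$, stays in $Y$, and has been copied. Therefore $gB\subseteq\cl_k(gA)$, which gives (D1) for all $m\geq m_B$.

\emph{Condition (D2).} A new point with a finite word lies in $gY_0$, hence in $gB$ for some standard block $(gA,gB)$. By~\ref{templates}(3) it is a pivot of a standard block.

\emph{Condition (D3).} Let $(gA,gB)$ be standard with index $j$. Then $N$ contains $j$ standard copies of $B$ over $A$, and they lie in $X^+$. Their images under $h$ are $j$ copies of $gB$ over $gA$. Those coming from $\B$ are standard in $M'$, and the others are disjoint from $M'$.
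\end{proof}

\noindent
By Lemma~\ref{algebraic}, embeddings between models of $T^+$ are $\L$-elementary. So the models of $T^+$ are closed under unions of chains, and existentially closed ones exist. Let $T^*$ be the set of sentences true in all existentially closed models of $T^+$.

\begin{thm}\label{QE}
$T^*$ has quantifier elimination.
\end{thm}
\begin{proof}
Let $N,N'\models T^*$ and let $\iota:C\to C'$ be an isomorphism between substructures. Suppose $N\models\exists x\,\varphi(x,a)$, with $\varphi$ quantifier-free and $a$ in $C$. We must show that $N'\models\exists x\,\varphi(x,\iota a)$. By Lemma~\ref{algebraic} we may assume $C=\acl(C)$, and $\iota$ preserves basic formulas. Take $b$ and $\psi$ from Proposition~\ref{transfer}. The sentence
\[
\forall y\,\forall z\,\big(\psi(y,z)\to\exists x\,\varphi(x,y)\big)
\]
holds in every existentially closed model of $T^+$, hence in $N'$. Since $N'\models\psi(\iota a,\iota b)$, we are done.
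\end{proof}

\section{Distality for collapsed theories}\label{distalsection}

\begin{thm}\label{main}
Every completion of $T^*$ is NIP and distal. Hence every collapsed theory has a distal expansion.
\end{thm}
\begin{proof}
If $q_R\geq1$, then $T^+$ proves
\[
R(x_1,\ldots,x_n) \ \leftrightarrow \ \bigvee_{i\leq n}\ \bigvee_{k\leq p}\Big(P_{k,R,1}(x_i)\wedge\bigwedge_{l\leq n}f_{k,l}(x_i)=x_l\Big).
\]
The remaining symbols of $\L^+$ are the order, a constant, unary functions and unary predicates. Apply Theorem~\ref{QE} and Lemma~\ref{criterion}.
\end{proof}

\begin{cor}\label{trichotomy}
For every $\mu$, each model of $T_\mu$ of infinite dimension has a linearly ordered distal expansion. In particular, there is a distal structure with a strongly minimal reduct that is not locally modular and interprets no infinite group.
\end{cor}
\begin{proof}
Use Fact~\ref{hrushovski} and Theorem~\ref{main}. Since $\L^+$ is countable, $T^*$ has models whose $\L$-reducts have any given infinite dimension, and the dimension determines a model of $T_\mu$ up to isomorphism.
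\end{proof}

\noindent
Together with~\cite{CS18}, this also recovers the strong Erd\H{o}s--Hajnal property of $T_\mu$ from~\cite{CS26}. The homogeneous sets for all formulas are now definable in one NIP expansion.

\section{Constructions without collapse}\label{freesection}

\noindent
Without collapse, orientations as in~\cite{Evans,EHN} suffice, and irrational weights can be handled by rational approximation. \emph{In this section $\alpha>0$ is real and $\delta(Y)=|Y|-\alpha e(Y)$ for a finite graph $Y$ with $e(Y)$ edges.} Strong subsets are defined as before. Let $\mathcal K_\alpha$ be the class of finite graphs with $\delta\geq0$ on all subgraphs.

\begin{prop}\label{free}
Let $\mathcal K\subseteq\mathcal K_\alpha$ be closed under induced subgraphs and under free amalgamation over common strong subgraphs. Let $T$ be the theory of its infinite generic graph, and assume that $T$ satisfies (C2). If $\mathcal K=\mathcal K_\alpha$ or $T$ is $\aleph_0$-categorical, then $T$ has a distal expansion.
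\end{prop}
\begin{proof}
Let $H$ be a graph whose finite induced subgraphs lie in $\mathcal K$. It is strong in its elementary extensions, since otherwise it would contain infinitely many disjoint copies of a set with negative predimension over a fixed finite set. So $H$ is strong in a suitable ultraproduct of its finite induced subgraphs. That ultraproduct embeds strongly in an ultrapower of the generic graph. Thus $H$ embeds strongly in $\M$. If a model $M\preccurlyeq\M$ is strong in $H$, then by (C2) the embedding can be taken to fix $M$.

For each pair of positive integers $p,q$ with $q/p\leq\alpha$, count every edge $q$ times and give every point $p$ slots. Add slot predicates and pointers of level $0$ describing an orientation, with trivial pointers at empty slots. Add also a linear order and a constant, and let $T^+$ be the resulting extension of $T$. Substructures of its models are strong for each weight $q/p$, hence for $\alpha$. So isomorphisms between them are $\L$-elementary. Suppose a strong set $H$ carries such orientations, and $H\subseteq M_1\preccurlyeq\M$. By Hall's theorem and compactness, the remaining edges of $M_1$ can be given owners outside $H$. Hence $T^+$ is consistent, and every such $H$, with any order and constant, extends to a model of $T^+$.

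We prove Proposition~\ref{transfer} for $T^+$ and an arbitrary substructure $C$. Prepare $\varphi$ and $Z$ as there. Let $X$ consist of $Z$ and the vertices outside $C$ of the edges in those slots of $Z$ that $\varphi$ mentions. Choose a finite $D\subseteq C$ containing the parameters and all neighbours of $X$ in $C$. Let $\psi$ record the ordered graph $D$ and the conjuncts of $\varphi$ involving only parameters. If $T$ is $\aleph_0$-categorical, choose $D$ strong, and let $\psi$ also record its complete $\L$-type.

Given a realization of $\psi$ in $M\models T^+$, let $H$ be the free amalgam of $M$ and $D\cup X$ over $D$. Since $C$ is strong, $D$ is strong in $D\cup X$, and so $M$ is strong in $H$. The finite induced subgraphs of $H$ therefore lie in $\mathcal K_\alpha$. In the $\aleph_0$-categorical case they lie in $\mathcal K$, by free amalgamation. Copy the slots of the edges meeting $X$, and amalgamate the two linear orders. Then $H$ contains a solution of $\varphi$ and extends to a model of $T^+$. The proofs of Theorems~\ref{QE} and~\ref{main} now apply, with no need to pass to $\acl(C)$.
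\end{proof}

\begin{cor}
Hrushovski's stable $\aleph_0$-categorical pseudoplane has a distal expansion. So does the almost sure theory of the random graph $G(n,n^{-\alpha})$, for each irrational $\alpha\in(0,1)$.
\end{cor}
\begin{proof}
The pseudoplane is the $\aleph_0$-categorical generic graph of a class $\mathcal K$ as above~\cite{Hr88,Wagner}. It is saturated and homogeneous over finite strong sets, which gives (C2). The almost sure theory is the theory of the generic graph of $\mathcal K_\alpha$, and it satisfies (C2); see~\cite{BShelah,BShi}.
\end{proof}

\section{Dp-rank and open questions}\label{dpsection}

\noindent
Like the expansion in~\cite{GN}, ours is large when measured by dp-rank.

\begin{prop}
If $T$ is collapsed, then no existentially closed model of the theory $T^+$ of \S\ref{decsection} is strongly dependent.
\end{prop}
\begin{proof}
Pick distinct points $b_1,b_2,\ldots$ below $c$. For any $j_2,\ldots,j_n$, we can add a generic point with trivial pointers and word $(c,b_{j_2},\ldots,b_{j_n},c,c,\ldots)$, and then apply Lemma~\ref{extend}. So the model already contains an $x$ with $\kappa_i(x)=b_{j_i}$ for $2\leq i\leq n$. Thus the formulas $\kappa_i(x)=b_j$, for $i\geq2$ and $j\geq1$, form an ict-pattern of infinite depth.
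\end{proof}

\begin{question}
Does $T_\mu$ have a distal expansion of finite dp-rank?
\end{question}

\noindent
Our templates use that the predimension counts relations. They do not cover fusions, so the following, which includes part of~\cite[Problem 6.7]{CS26}, is not settled here.

\begin{question}
If two strongly minimal theories have distal expansions, does every Hrushovski fusion of them have one?
\end{question}

\end{document}
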